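\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\poly}{\operatorname{poly}}

\title{Exact Distance Oracles in Time-Dependent Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compile every Boolean formula with $L$ leaves on $D$ variables into a planar time-dependent network with $L\cdot 2^{O(\sqrt D)}$ vertices and linear travel times. The network evaluates the formula on the digits of the departure time. As a consequence, no exact oracle for earliest arrival times has polynomial preprocessing time and $O(n^{1-\varepsilon})$ query time, unless, for some $\gamma>0$, quantified Boolean formulas with $v$ variables and $2^{\gamma v}$ leaves can be evaluated in time $O(2^{(1-\gamma)v})$.

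We also prove three unconditional bounds. (i) An oracle that stores $S$ shortcuts must concatenate $n/2^{O(\sqrt{\log S})}$ paths for some query. (ii) Every oracle of polynomial size makes $\Omega(\log n)$ cell probes. (iii) Every planar network has an exact oracle of size $O(S)$ with query time $n\log^4 n/2^{\Omega(\sqrt{\log (S/n)})}$, for $2n\le S\le n^{\log n}$.
\end{abstract}

\section{Introduction}

We study data structures for the \emph{time-dependent shortest path problem}. A \emph{network} is a simple directed graph on $n$ vertices in which each edge $e$ has an arrival function $A_e:[0,\infty)\to[0,\infty)$. A traveller who enters $e$ at time $\tau$ leaves it at time $A_e(\tau)>\tau$. The function $A_e$ is continuous, strictly increasing (the FIFO property) and piecewise linear, with $O(1)$ pieces unless we say otherwise. The network is \emph{linear} if every travel time $A_e(\tau)-\tau$ has the form $a+b\tau$ with $a,b>0$. Arrival functions compose along a path $P$ to give a function $A_P$, and the earliest arrival time at $t$ from $s$ is
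\[ A_{st}(\tau)=\min_P A_P(\tau), \]
the minimum being over paths from $s$ to $t$. An \emph{exact oracle} is a data structure that returns $A_{st}(\tau)$ on the query $(s,t,\tau)$.

Two solutions are classical. Without preprocessing, Dijkstra's algorithm answers a query in near-linear time~\cite{Dre69}. At the other extreme, one can tabulate the functions $A_{st}$ and answer by binary search. Foschini, Hershberger \& Suri~\cite{FHS14} showed that this table has size $n^{\Theta(\log n)}$ in the worst case. For this reason, the known oracles with polynomial size and provably sublinear query time are approximate~\cite{KZ16}, or require a restriction such as bounded treewidth~\cite{BS17}.

However, a function with many pieces may still be easy to evaluate. To our knowledge, it has been open whether polynomial preprocessing allows exact queries in time $O(n^{1-\varepsilon})$. Planar networks look especially promising, because static planar graphs have exact oracles of size $n^{1+o(1)}$ with polylogarithmic query time~\cite{CGL23}. We give a negative answer, under a hypothesis on quantified formulas. All our lower bounds for oracles hold for \emph{deadline queries}, in which $s$ and $t$ are fixed in advance and the query $(\tau,\tau')$ only asks whether $A_{st}(\tau)<\tau'$. A \emph{formula} is a tree of AND and OR gates with literals at its leaves.

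\begin{theorem}[Main result]\label{thm:main}
Let $c\ge1$ and $0<\varepsilon<1$, and put $\gamma=\varepsilon/(8c)$. Suppose that linear planar networks can be preprocessed in time $O(n^c)$ so that deadline queries take time $O(n^{1-\varepsilon})$. Then every prenex quantified Boolean formula with $v$ variables and at most $2^{\gamma v}$ leaves can be evaluated in time $O(2^{(1-\gamma)v})$.

It suffices that the oracle work for acyclic networks with numbers of $O(\log n)$ bits. It also suffices that it work for acyclic networks of treewidth $O(\log n)$ with numbers of $O(\log^2 n)$ bits. The constants hidden here depend on $c$ and $\varepsilon$.
\end{theorem}

Behind this is an unconditional simulation.

\begin{theorem}[Networks evaluate formulas]\label{thm:formula}
Let $F$ be a formula with $L$ leaves on $mk$ variables. There is a linear, acyclic, planar network with at least $L$ and at most $L\cdot2^{O(m+k)}$ vertices and treewidth $O(m4^k)$, and there are distinct integers $\lambda(x)\ge0$ and rationals $\theta(x)\in(0,\frac12]$, such that
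\[ F(x)=1\iff A_{st}(\lambda(x))<\lambda(x)+\theta(x)\qquad\text{for all }x\in\{0,1\}^{mk}. \]
All numbers have $O(m^2k+\log L)$ bits. The network can be built in time $\poly(m,k,\log L)$ per vertex. Given two integers found during the construction, $\lambda(x)$ and $\theta(x)$ can be computed from $x$ in time $2^m\poly(m,k,\log L)$.
\end{theorem}

The construction also yields lower bounds that need no hypothesis. A \emph{shortcut} is a stored path. A set of shortcuts has \emph{hop bound} $h$ if, for every departure time, some fastest $s$-$t$ path is a concatenation of at most $h$ shortcuts and edges. This models methods that compose stored arrival functions, such as time-dependent contraction hierarchies~\cite{BGSV13}, with one shortcut for each stored linear piece.

\begin{theorem}[Unconditional lower bounds]\label{thm:uncond}\leavevmode
\begin{enumerate}
\item[(i)] For all $n,S\ge2$ there is a linear planar network on at most $n$ vertices in which every set of $S$ shortcuts has hop bound at least $n/2^{O(\sqrt{\log S})}$.
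\item[(ii)] There is an $\alpha>0$ such that every bounded-error oracle for deadline queries in linear planar networks, using $S$ cells of $n^\alpha$ bits, makes $\Omega(\log^2n/\log S)$ probes.
\end{enumerate}
\end{theorem}

Finally, we give an oracle whose running time attains the trade-off in part (i).

\begin{theorem}[Upper bound]\label{thm:upper}
For every planar network and every $2\le r\le n$, an exact oracle with query time $O((n/\sqrt r)\log^4n)$ can be built in time and space $n\cdot r^{O(\log r)}$.
\end{theorem}

\paragraph{Remarks:} (i) For $n^{1+\Omega(1)}\le S\le n^{\log n}$, Theorem~\ref{thm:upper} gives size $O(S)$ and query time $n/2^{\Omega(\sqrt{\log S})}$. It counts arithmetic operations on times at unit cost, as is usual for this problem. (ii) Theorem~\ref{thm:main} is a conditional lower bound. Hypotheses on formula satisfiability were brought into fine-grained complexity by Abboud, Hansen, Vassilevska Williams \& Williams~\cite{AHVW16}. We assume nothing about CNF formulas. In particular we do not use ETH or SETH, which are in doubt after recent reports of subexponential algorithms for NP-hard problems (see, e.g.,~\cite{TSP26}). We know of no algorithm that achieves the conclusion of Theorem~\ref{thm:main}, even with existential quantifiers only.

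\subsection{Significance of the main result}

We list some consequences of the construction.

\paragraph{\textit{Parametric shortest paths:}} In the parametric problem, edge $e$ has weight $a_e+b_e\lambda$ and a query specifies $\lambda$. Chakraborty, Fischer, Lachish \& Yuster~\cite{CFLY10} obtain Dijkstra's running time after polynomial preprocessing (with negative weights allowed), and time $O(\log^2n)$ after quasi-polynomial preprocessing. Our networks are obtained from parametric graphs with positive integer coefficients, so Theorems~\ref{thm:main}--\ref{thm:uncond} hold for this problem too.

\paragraph{\textit{Space lower bounds:}} Given $N$ points in $\{0,1\}^D$, a formula with $N\poly(D)$ leaves tests whether a query point is within a given Hamming distance of one of them. Take $D=\zeta\log^2N$ for a small constant $\zeta$, and $m=k=\lceil\sqrt D\rceil$. By Theorem~\ref{thm:formula}, an oracle of size $n^{o(\log n)}$ and query time $O(n^{1-\varepsilon})$ would solve exact near neighbour search in space $2^{o(D)}$ and time $O(N^{1-\varepsilon/2})$, however long its preprocessing takes. This would break the conjectured curse of dimensionality (see~\cite{BR02}). Size $n^{O(\log n)}$ is enough by Theorem~\ref{thm:upper}.

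\paragraph{\textit{Treewidth:}} Borradaile \& Shirley~\cite{BS17} show that arrival functions have polynomially many pieces when the treewidth is constant. Such networks therefore have oracles of polynomial size and logarithmic query time. Theorem~\ref{thm:main} applies already at logarithmic treewidth.

\paragraph{\textit{The best departure time:}} The departure time in a given window that minimizes the duration of the trip can be found in time $\widetilde O(N^2)$, where $N$ is the total number of linear pieces~\cite{DOS12,FHS14}. Aubian \emph{et al.}~\cite{ABD25} prove lower bounds for this task in general temporal graphs, by reductions from triangle problems. We obtain a conditional $N^{2-o(1)}$ bound for planar networks in which all edges but one are linear (Corollary~\ref{cor:departure}).

\subsection{Overview of the proofs}

\paragraph{\textit{The lower bounds:}} A planar graph has no room for wires that carry each variable to all of its occurrences in a formula. The time of day, however, is available on every edge. We make all travel times tiny, so that the clock barely moves during the trip, and we write the assignment in the digits of the departure time. We then need a small planar gadget that recovers one prescribed bit from the clock. A gadget with a separate path for each assignment would have size $2^D$. Ours has size $2^{O(\sqrt D)}$.

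The gadget is an unrolled form of the recursive construction of Carstensen~\cite{Car83} and Mulmuley \& Shah~\cite{MS01}. Its quadratic and bilinear weights come from their work. We remove its crossings by the method of Gajjar \& Radhakrishnan~\cite{GR19}. Those papers count shortest paths. We use the fact that the shortest path spells out the digits of the parameter, so a unit penalty on a few edges tests a literal. Each gadget also contributes a large cost that is unrelated to its literal. We scale the gadgets so that these costs add up to the same known amount along every path through the formula. The passage from parametric weights to travel times follows~\cite{FHS14}.

\paragraph{\textit{The upper bound:}} We divide the network into regions of size $r$ and tabulate the arrival functions inside each region. Running Dijkstra's algorithm directly on these tables saves nothing, since a region has about $r$ pairs of boundary vertices. For static graphs, Fakcharoenphol \& Rao~\cite{FR06} overcome this using the Monge property, which is an inequality between sums of distances. Arrival times do not add, so we work with Voronoi cells and precomputed bisectors, in the spirit of Cabello~\cite{Cab19}. The FIFO property suffices to make each cell an interval on the boundary of a region.

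\section{A planar gadget that reads the parameter}\label{sec:gadget}

Fix $m,k\ge1$, and put $W=2^k$ and $U=4W$. We split $x\in\{0,1\}^{mk}$ into digits $r_1,\dots,r_m\in\{0,\dots,W-1\}$ and define
\[ \lambda(x)=\sum_{\ell=1}^m r_\ell\,U^{m-\ell}. \]
These integers are distinct and smaller than $U^m$. In this section edges have weights $a_e+b_e\lambda$, and the cost of a path is the sum of its weights.

\begin{lemma}\label{lem:gadget}
For each literal $y$ on $mk$ variables there is a plane acyclic graph $\Gamma_y$ with a source and a sink on its outer face. It has $2^{O(m+k)}$ vertices, pathwidth $O(mW^2)$, and positive integer coefficients of $O(m^2k)$ bits. For each $x$ it has a source-sink path $P_x$, different for different $x$, such that at $\lambda=\lambda(x)$:
\begin{enumerate}
\item[(i)] $P_x$ costs $\beta(x)$ if $x$ satisfies $y$, and $\beta(x)+1$ otherwise;
\item[(ii)] every other source-sink path costs at least $\beta(x)+2$.
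\end{enumerate}
The integer $\beta(x)$ does not depend on $y$ and is computable in time $2^m\poly(m,k)$.
\end{lemma}

\subsection{Routes and their costs}

Let $J=2^m-1$. Write a position $j\in\{1,\dots,J\}$ as $j=(2i+1)2^{\ell-1}$. Its \emph{level} is $\ell(j)=\ell$ and its \emph{sign} is $\sigma_j=(-1)^i$. For $h<\ell(j)$, the positions $j\pm2^{h-1}$ have level $h$, and every position between them other than $j$ has level less than $\ell(j)$.

A \emph{route} is a sequence $z_0=0,z_1,\dots,z_J$ in $\{0,\dots,mW\}$ whose \emph{steps} $g_j=\sigma_j(z_j-z_{j-1})$ lie in $\{0,\dots,W-1\}$. The \emph{canonical route} of $x$ has $g_j=r_{\ell(j)}$ for all $j$. It stays in range: signs alternate within a level, so level $\ell$ contributes either $0$ or $r_\ell$ to each $z_j$.

Put $p_j=z_{j-1}g_j$ and $M=U^{2m+4}$. For a position $j$ of level $\ell$, let
\begin{equation}\label{eq:energy}
E_j=U^{m-\ell}g_j^2-2\lambda g_j+2\sigma_j\sum_{h<\ell}U^{m-h}\bigl(p_{j+2^{h-1}}-p_{j-2^{h-1}}\bigr).
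\end{equation}
The cost of the route is $\sum_j M^{m-\ell(j)+1}E_j$.

\begin{claim}\label{cl:route}
At $\lambda=\lambda(x)$, every other route costs at least $2$ more than the canonical route of $x$.
\end{claim}

\begin{proof}
Let $j$ have level $\ell$, and consider any route whose steps at levels less than $\ell$ are canonical. For $h<\ell$,
\[ p_{j+2^{h-1}}-p_{j-2^{h-1}}=r_h\sum_{i=j-2^{h-1}}^{j+2^{h-1}-1}\sigma_ig_i=r_h\sigma_jg_j+\text{const}, \]
where ``const'' stands for a quantity that is the same for all such routes. Substituting in~\eqref{eq:energy},
\[ E_j=U^{m-\ell}g_j^2-2g_j\Bigl(\lambda-\sum_{h<\ell}r_hU^{m-h}\Bigr)+\text{const}
=U^{m-\ell}\bigl(g_j^2-2g_j(r_\ell+\phi)\bigr)+\text{const}, \]
where $\phi=\sum_{h>\ell}r_hU^{\ell-h}\in[0,\frac14]$. With $\Delta=g_j-r_\ell$, the term $E_j$ therefore exceeds its canonical value by $U^{m-\ell}(\Delta^2-2\phi\Delta)$. This is zero if $\Delta=0$. Otherwise it is positive, and hence at least $1$, because $E_j$ is an integer.

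Now take a non-canonical route, and let $\ell$ be the least level at which it has a wrong step. The terms of smaller level have their canonical values. The terms of level $\ell$ exceed theirs by at least $1$ in total. For the remaining terms we use $0\le p_j\le mW^2$, which gives $|E_j|\le4mWU^m$ on every route. Since $16JmWU^m\le M$, the excess cost is at least
\[ M^{m-\ell}\bigl(M-8JmWU^m\bigr)\ge M/2\ge2. \qedhere \]
\end{proof}

Next we bring in the literal. Suppose the variable of $y$ is a bit of the digit $r_{\ell_0}$. We add $1$ to the cost of a route if the corresponding bit of its step at position $2^{\ell_0-1}$ falsifies $y$. The canonical route of $x$ pays this penalty exactly when $x$ falsifies $y$.

Collecting terms by position, the cost with the penalty is $\sum_jw_j(z_{j-1},g_j)$, where, for $\ell=\ell(j)$,
\begin{equation}\label{eq:weight}
w_j(z,g)=K_jg^2-2M^{m-\ell+1}\lambda g+\xi_j(z,g),\qquad K_j=M^{m-\ell+1}U^{m-\ell}.
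\end{equation}
The integer $\xi_j(z,g)$ consists of the terms containing $p_j$ and, possibly, the penalty. The product $p_j$ occurs only in $E_{j\pm2^{\ell-1}}$. These positions, when they exist, have level greater than $\ell$. So the total coefficient of $p_j$ is at most $4K_j/M$ in absolute value. As $K_j\ge M$,
\begin{equation}\label{eq:xi}
|\xi_j(z,g)|\le5mW^2K_j/M.
\end{equation}

\subsection{Removing the crossings}

The drawing and the variance argument below are due to Gajjar \& Radhakrishnan~\cite{GR19}. We include the details, with a rounding rule that keeps the cost of every route exact.

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $Z=M^{m+1}$. Whenever some route has $z_{j-1}=z$ and $g_j=g$, draw the segment from $(j-1,z)$ to $(j,z+\sigma_jg)$, with weight $w_j(z,g)+Z(1+\lambda)$. Join each endpoint $(J,z)$ to the sink $(J+1,0)$ by a segment of weight $Z(1+\lambda)$. The source is $(0,0)$. Both coefficients of each segment are integers in $[Z/2,2Z]$.

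Make every crossing a vertex and direct all edges to the right. Segments in one strip have integer slopes differing by less than $W$, so crossings have abscissae with denominators less than $W$. Every edge thus has horizontal length at least $W^{-2}$. Suppose an edge covers the part of its segment between the fractions $f$ and $f'$ of the length. For each of the two coefficients $a$ of the segment, give the edge the coefficient $\lfloor f'a\rfloor-\lfloor fa\rfloor$. This is a positive integer within $1$ of $(f'-f)a$, and these integers sum to $a$ along the segment. This defines $\Gamma_y$.

Consider a path across strip $j\le J$, from $(j-1,z)$ to $(j,z')$. Let its edges have horizontal lengths $\rho_i$ and slopes $\sigma_jq_i$. Then $\sum_i\rho_i=1$, and $g=\sum_i\rho_iq_i=\sigma_j(z'-z)$ is an integer in $\{0,\dots,W-1\}$. So the straight segment between the two endpoints is present. If the path is not this segment, then some $q_i$ differs from $g$.

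Before rounding, the terms of the weight that are constant or linear in the slope contribute equally to the path and to the segment. By~\eqref{eq:weight} and~\eqref{eq:xi}, the path costs more than the segment by at least
\[ K_j\sum_i\rho_i(q_i-g)^2-\frac{10mW^2K_j}{M}\ \ge\ \frac{K_j}{2W^2}\ \ge\ 8U^{2m+2}. \]
The path has at most $W^2$ edges and $1+\lambda(x)\le U^m$, so rounding changes its cost by at most $W^2U^m$. The excess is therefore still at least $2$.

Let $P_x$ follow the segments of the canonical route of $x$, and let $\beta(x)$ be its cost without the penalty. Part (i) is immediate. By Claim~\ref{cl:route}, every other path made of whole segments costs at least $\beta(x)+2$. Any remaining path costs at least $2$ more than its straightened version. This proves (ii).

There are $2^m$ strips, each with $O(mW^2)$ segments, and each segment has at most $W^2$ edges. This gives the size bound. If the vertices are sorted by abscissa, then $O(mW^2)$ edges leave any prefix, which gives the bound on the pathwidth.
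\end{proof}

\section{Proof of the main result}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:formula}. The argument splits the variables as in Williams~\cite{Wil05}, and makes the split uneven in order to absorb the preprocessing, as in~\cite{AV14}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=1/(2c)$, so that $\gamma=\varepsilon\delta/4$. Expand the innermost $\lfloor\delta v\rfloor$ quantifiers into AND and OR gates. Replace constant leaves by $x_1\vee\neg x_1$ or $x_1\wedge\neg x_1$. The result is a formula $F$ in the remaining variables, with $\Omega(2^{\delta v})$ and $O(2^{(\delta+\gamma)v})$ leaves.

Let one of $m,k$ be a large constant $q$, and let the other be $\lceil v/q\rceil$. Unused variables are set to $0$. For $q$ large enough, the factor $2^{O(m+k)}$ in Theorem~\ref{thm:formula} is $O(2^{\gamma v})$. The network then has $n=O(2^{(\delta+2\gamma)v})$ vertices, and $\log n=\Theta(v)$. If $m=q$, its numbers have $O(\log n)$ bits. If $k=q$, they have $O(\log^2n)$ bits and the treewidth is $O(\log n)$.

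Since $c(\delta+2\gamma)\le\frac34$, building and preprocessing the network takes time $2^{3v/4}\poly(v)$. Each value $F(x)$ is now obtained from one deadline query. We have
\[ (\delta+2\gamma)(1-\varepsilon)\le\delta-2\gamma\qquad\text{and}\qquad\gamma\le\delta-2\gamma, \]
so forming and answering this query takes time $2^{(\delta-2\gamma)v}\poly(v)$. We evaluate the outer quantifiers by exhaustive search, using $O(2^{(1-\delta)v})$ queries. The total time is $(2^{3v/4}+2^{(1-2\gamma)v})\poly(v)=O(2^{(1-\gamma)v})$.
\end{proof}

A bounded-error oracle gives a bounded-error algorithm in the same way, by taking the majority answer of $O(v)$ independent copies.

\subsection{From formulas to networks}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Turn $F$ into a series-parallel acyclic graph with terminals $s$ and $t$. A leaf becomes an edge labelled with its literal, AND becomes series composition, and OR becomes parallel composition. Then $F(x)=1$ exactly when some $s$-$t$ path carries only true literals. Number the vertices in topological order by $\nu$, with $\nu(s)=0$ and $\nu(t)=H\le L$.

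\paragraph{The parametric graph:} Replace each edge $(u,u')$ with label $y$ by a copy of $\Gamma_y$ whose weights are multiplied by $\nu(u')-\nu(u)$. The result is planar and acyclic. Its treewidth is $O(mW^2)$. To see this, start from a decomposition of width two of the series-parallel graph, and attach a path decomposition of each gadget with its two terminals added to every bag.

Along any $s$-$t$ path the multipliers are positive integers that sum to $H$. By Lemma~\ref{lem:gadget}, the distance from $s$ to $t$ at $\lambda=\lambda(x)$ is therefore
\begin{equation}\label{eq:gap}
\text{exactly }H\beta(x)\text{ if }F(x)=1,\qquad\text{at least }H\beta(x)+1\text{ if }F(x)=0.
\end{equation}

\paragraph{The travel times:} Let $C=\sum_e\bigl(a_e+b_e(U^m+1)\bigr)$ and $\eta=1/(4C^2)$. Define
\[ A_e(\tau)=\tau+\eta(a_e+b_e\tau). \]
Follow a path $P$ starting at time $\tau\le U^m$. By induction along $P$, the clock stays in $[\tau,\tau+\eta C]\subseteq[0,U^m+1]$. The coefficients $b_e$ on $P$ sum to at most $C$. Writing $\operatorname{cost}_\tau(P)$ for the cost of $P$ at $\lambda=\tau$, we obtain
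\begin{equation}\label{eq:drift}
0\le A_P(\tau)-\tau-\eta\operatorname{cost}_\tau(P)\le\eta^2C^2=\eta/4.
\end{equation}
By~\eqref{eq:gap} and~\eqref{eq:drift}, the threshold $\theta(x)=\eta(H\beta(x)+\frac12)$ separates the two cases. It is at most $\frac12$ because $H\beta(x)\le C$. It can be computed from $x$, $H$ and $C$. The bounds on size, bit length and time follow from the construction.
\end{proof}

\subsection{The best departure time}

\begin{corollary}\label{cor:departure}
Let $0<\varepsilon<1$. Suppose that, for planar networks with $N$ linear pieces in total, one can decide in time $O(N^{2-\varepsilon})$ whether some departure time in a given window allows a trip of duration less than $1$. Then satisfiability of formulas with $v$ variables and $2^{o(v)}$ leaves can be decided in time $2^{(1-\varepsilon/2+o(1))v}$.
\end{corollary}

\begin{proof}
Let $F$ be the OR of the given formula over all assignments to half of its variables. Apply Theorem~\ref{thm:formula} with $m=k=\lceil\sqrt v\rceil$. Test the all-zero assignment of $F$ directly. List the other assignments as $x^1,\dots,x^K$ in increasing order of $\lambda$, and put $d_i=\lambda(x^i)-1+\theta(x^i)$. These numbers are positive and strictly increasing.

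Add a new source with an edge to $s$ whose arrival function maps $d_i$ to $\lambda(x^i)$ and interpolates linearly. Then $N=2^{v/2+o(v)}$. A trip starting at $d_i$ can have duration less than $1$ exactly when $F(x^i)=1$. On $[d_i,d_{i+1}]$ the duration of each path is an affine function of the departure time, so its minimum is at an endpoint. Hence the answer for the window $[d_1,d_K]$ tells us whether some $F(x^i)=1$.
\end{proof}

\section{Unconditional lower bounds}

For the cell-probe bound we use a theorem of P\u{a}tra\c{s}cu on blocked lopsided set disjointness.

\begin{fact}[\cite{Pat11}]\label{fact:lsd}
Let Alice hold $(r_1,\dots,r_m)\in[B]^m$ and Bob hold $T\subseteq[m]\times[B]$, where $B$ is sufficiently large. In any bounded-error protocol that decides whether $(i,r_i)\in T$ for some $i$, either Alice sends $\Omega(m\log B)$ bits or Bob sends $\Omega(m\sqrt B)$ bits.
\end{fact}

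\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
(i) Take $m=k=\lceil\sqrt{1+\log S}\rceil$, so that $2^{mk}>S$. Put $N=\lfloor n/|V(\Gamma_y)|\rfloor$ copies of one gadget $\Gamma_y$ in series, and assign travel times as above. (If $N=0$, the claimed bound is trivial.) By Lemma~\ref{lem:gadget} and~\eqref{eq:drift}, the unique fastest path at time $\lambda(x)$ follows $P_x$ in every copy.

A shortcut that traverses a whole copy can thus be used for at most one $x$. So for some $x$ no such shortcut can be used. Every other shortcut has edges in at most two copies, and the hop bound is at least $N/2$.

(ii) Take $m=k$ and $B=2^k$. Alice's input is an assignment $x$. Bob's set defines a formula with $O(k^22^k)$ leaves, namely the OR over $(i,z)\in T$ of the test $r_i=z$. Its network has at most $2^{c_0k}$ vertices for a constant $c_0$. Choose $k=\lfloor(\log n)/c_0\rfloor$ and $\alpha=1/(4c_0)$.

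Bob builds the oracle and sends $H$ and $C$, which takes $O(k^3)$ bits. Alice then simulates her deadline query, sending addresses and receiving cells. With $q$ probes, she sends $O(q\log S)$ bits and Bob sends $qn^\alpha+O(k^3)$ bits. Since $\sqrt B=\Omega(n^{2\alpha})$, Fact~\ref{fact:lsd} gives $q\log S=\Omega(k^2)$ or $q=\Omega(n^\alpha)$.
\end{proof}

\section{Upper bound for planar networks}

In this section we prove Theorem~\ref{thm:upper}. We may assume that the network is a plane triangulation with every edge present in both directions. Indeed, choose $a>1$ with $A_e(\tau)+1\le a(\tau+1)$ for all $e$ and $\tau$, and give each missing edge the arrival function $a^n(\tau+1)$. Starting at time $\tau$, an original simple path arrives before $a^n(\tau+1)$, whereas a path using a new edge does not.

\begin{fact}[Klein, Mozes \& Sommer~\cite{KMS13}]\label{fact:division}
The edges of a plane triangulation can be covered, in linear time, by $O(n/r)$ subgraphs called regions. Each region has $O(r)$ vertices and $O(\sqrt r)$ boundary vertices, that is, vertices shared with other regions. Its boundary vertices lie on $O(1)$ of its faces, called holes.
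\end{fact}

We take the regions to be connected, treating components separately if necessary. The total number of boundary vertices, counted with multiplicity, remains $O(n/\sqrt r)$. Until Section~\ref{sec:query} we work in one region, and $A_{uv}$ refers to paths inside it. All these functions are finite and strictly increasing.

\subsection{Blocks and cells}

Assign each boundary vertex to one of its occurrences on one hole, and list the vertices of each hole in the order of its facial walk. We form ordered pairs $(X,Y)$ of disjoint lists, called \emph{blocks}. The lists of any two distinct holes form a block, in either order. The two halves of the list of a single hole also form a block in either order, and we recurse on each half.

Every ordered pair of distinct boundary vertices lies in $X\times Y$ for some block, and every vertex belongs to $O(\log r)$ blocks of the region. For any one block, we can add a vertex $x^*$ adjacent to all of $X$ and a vertex $y^*$ adjacent to all of $Y$ without creating crossings. The edges at $y^*$ appear in the order of $Y$.

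Fix a block. A \emph{site} is a vertex $u\in X$ together with a time $\tau_u$. Given a nonempty set $Q$ of sites at distinct vertices, the \emph{owner} of a vertex $z$ is the site that minimizes $A_{uz}(\tau_u)$. Ties are broken by a fixed order on $X$. Let $\operatorname{Cell}(u,Q)$ be the set of vertices of $Y$ owned by $u$.

\begin{lemma}\label{lem:cell}
$\operatorname{Cell}(u,Q)$ is a cyclic interval of $Y$, possibly empty or all of $Y$.
\end{lemma}

\begin{proof}
If $u$ owns $z$, then it owns every vertex on a fastest path from $u$ to $z$. For a site that beat $u$ at such a vertex could follow the rest of the path and beat $u$ at $z$, since arrival functions are strictly increasing. So the set owned by a site, if nonempty, is connected and contains the site.

Suppose $y_1,y_2,y_3,y_4$ are in cyclic order, and $u$ owns $y_1$ and $y_3$ but neither $y_2$ nor $y_4$. A path from $y_1$ to $y_3$ owned by $u$ forms a cycle with $y^*$, and this cycle separates $y_2$ from $y_4$. But we can walk from $y_2$ to its owner, then through $x^*$ to the owner of $y_4$, and on to $y_4$, without meeting the cycle. This is a contradiction.
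\end{proof}

\begin{lemma}\label{lem:tables}
In time and space $r^{O(\log r)}$ one can build tables for a region that answer each of the following in time $O(\log^2r)$.
\begin{enumerate}
\item[(a)] Given vertices $u,v$ and a time $\tau$, return $A_{uv}(\tau)$.
\item[(b)] Given a block, a site $u$ and an interval $I$ of $Y$, return a $y\in I$ minimizing $A_{uy}(\tau_u)$.
\item[(c)] Given a block and two sites $u,u'$, return $\operatorname{Cell}(u,\{u,u'\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the doubling argument of Gusfield~\cite{Gus80} (see also~\cite{FHS14}). Let $A^{(h)}_{uv}$ be the earliest arrival function for walks with at most $h$ edges. Then $A^{(2h)}_{uv}=\min_wA^{(h)}_{wv}\circ A^{(h)}_{uw}$. If the finite functions $A^{(h)}$ have at most $p$ pieces, then each composition has at most $2p$, and the minimum has $O(r^2p)$. After $O(\log r)$ doublings we have all the functions $A_{uv}$, each with $r^{O(\log r)}$ pieces. Binary search gives (a).

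For (b), fix $u$ and cut the time axis at all breakpoints and crossings of the functions $A_{uy}$. Their order is constant on each resulting interval, so we can store the answer for every $I$.

For (c), fix $u$ and $u'$. The breakpoints cut the quadrant of pairs $(\tau_u,\tau_{u'})$ into $r^{O(\log r)}$ rectangles. In each rectangle the answer depends only on the position of the point relative to the $|Y|$ lines $A_{uy}(\tau_u)=A_{u'y}(\tau_{u'})$. We store a point location structure for this arrangement, and an answer for each of its faces, edges and vertices. By Lemma~\ref{lem:cell}, an answer occupies $O(1)$ words.
\end{proof}

\subsection{A priority queue for a block}

During a query, a block has a growing set $Q$ of sites. The \emph{key} of $y\in Y$ is $\min_{u\in Q}A_{uy}(\tau_u)$. We need to find an unreleased vertex of $Y$ with the smallest key, to \emph{release} that vertex, and to \emph{insert} a site. The time of an inserted site will be at least the key of every released vertex.

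\begin{lemma}\label{lem:queue}
Each of these operations takes amortized time $O(\log^3r)$.
\end{lemma}

\begin{proof}
We partition the list $Y$ into intervals called \emph{runs}. All vertices of a run have the same owner, and each released vertex is a run by itself. The first insertion creates the single run $Y$. We keep the runs in a balanced search tree. We also keep the unreleased runs in a heap, ordered by their smallest keys, which we get from Lemma~\ref{lem:tables}(a,b). Finding the minimum is then immediate, and a release splits one run into at most three.

To insert a site $u$, we must find $I^*=\operatorname{Cell}(u,Q\cup\{u\})$. A vertex with current owner $u'$ lies in $I^*$ exactly when it lies in $\operatorname{Cell}(u,\{u,u'\})$. So one table lookup finds the part of $I^*$ in a given run.

\paragraph{Finding one vertex of $I^*$:} We maintain a subset $Q'\subseteq Q$, initially empty, and the set
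\[ I=\operatorname{Cell}(u,Q'\cup\{u\})=Y\cap\bigcap_{u'\in Q'}\operatorname{Cell}(u,\{u,u'\}). \]
This set contains $I^*$, and it is a cyclic interval by Lemma~\ref{lem:cell}. We test the middle vertex $y$ of $I$. If $y\notin I^*$, we add its owner to $Q'$, which removes $y$ from $I$. After the first such step, $I\ne Y$. In each later step the new $I$ is a cyclic interval inside the old $I\setminus\{y\}$, so it lies on one side of $y$ and is at most half as long. After $O(\log r)$ steps we have found a vertex of $I^*$, or learned that $I^*$ is empty.

\paragraph{Updating the runs:} Starting from that vertex, we scan the runs cyclically in both directions until we reach the ends of $I^*$ or cover $Y$. No released vertex $y$ lies in $I^*$, because $A_{uy}(\tau_u)>\tau_u$ and $\tau_u$ is at least the key of $y$. We cut the runs at the ends of $I^*$, delete the runs inside it, and replace them with at most two runs owned by $u$.

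All but $O(1)$ of the scanned runs are deleted, and each operation creates $O(1)$ runs. So an operation uses $O(\log r)$ table lookups and tree or heap operations, amortized.
\end{proof}

\subsection{Answering a query}\label{sec:query}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We store the tables of Lemma~\ref{lem:tables} for all regions, in space $n\cdot r^{O(\log r)}$.

For a query $(s,t,\tau)$, consider the auxiliary network on $s$, $t$ and the boundary vertices. Two of its vertices in a common region are joined by an edge with the arrival function of that region. A path in the original network splits at boundary vertices into paths inside regions, so the auxiliary network has the same earliest arrival time at $t$. Edges between boundary vertices are covered by the blocks. A vertex that is not a boundary vertex lies in only one region, so there are $O(\sqrt r)$ other edges. We call these \emph{explicit}.

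We keep a global heap, which initially contains $s$ with time $\tau$. It also holds the smallest unreleased key of each block, and the arrival times along relaxed explicit edges. We repeatedly extract the smallest item, say vertex $y$ with time $\tau'$. If the item came from a block, we release $y$ in that block. If $y$ is not yet settled, we settle it at time $\tau'$, insert the site $(y,\tau')$ into every block with $y\in X$, and relax the explicit edges leaving $y$. We then refresh the heap entries of the blocks that changed.

Every key lowered in this step remains greater than $\tau'$. So the extracted times do not decrease, and the condition on insertions holds. An unsettled vertex has not been released in any block. Thus, when it is extracted, it has the smallest tentative arrival time among the unsettled vertices. Vertices are therefore settled exactly as in Dijkstra's algorithm, which is correct for FIFO networks.

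There are $O((n/\sqrt r)\log r)$ insertions and releases, each costing $O(\log^3r+\log n)$ amortized. The explicit edges cost $O(\sqrt r\log^2n)$, and $\sqrt r\le n/\sqrt r$. The total is $O((n/\sqrt r)\log^4n)$.
\end{proof}

\section{Conclusion}

For planar networks, space $S$ allows a speed-up of $2^{\Omega(\sqrt{\log S})}$ over Dijkstra's algorithm, and this is optimal for methods based on shortcuts. For arbitrary data structures, polynomial preprocessing cannot give a polynomial speed-up unless the same is possible for evaluating arbitrary formulas. Our unconditional bound for such data structures is only logarithmic, and we expect the following.

\begin{conjecture}
For every $\varepsilon>0$, an exact oracle for linear planar networks that makes $O(n^{1-\varepsilon})$ probes to cells of polylogarithmic size needs $n^{\Omega(\log n)}$ cells.
\end{conjecture}

By Theorem~\ref{thm:formula}, it would suffice to prove the curse of dimensionality for exact near neighbour search. On the algorithmic side, Lemma~\ref{lem:cell} depends on planarity. We do not know whether every sparse network has an exact oracle of polynomial size with query time $n/2^{\Omega(\sqrt{\log n})}$.

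\end{document}
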